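# The phase diagram of the Anderson model on antitrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sadel proved that the Anderson model on normalized antitrees has a spectral transition at two-dimensional growth, for energies outside the convex hull of the support of the potential. We prove his conjecture that there is no absolutely continuous spectrum at any energy when the reciprocal shell sizes are not summable. We remove the density assumption from his sharp transition between pure point and singular continuous spectrum, so that it holds for Bernoulli potentials. When there is a density, we remove the uniform growth assumption. Inside the support we find a second explicit transition, at exponential growth. It disproves his large-disorder conjecture as stated and, for regular densities, gives the exact condition under which that conjecture holds.

## 1. Results

Let $S_0,S_1,\dots$ be disjoint finite sets, called shells, of sizes $s_n\ge1$. Put $\Phi_n=s_n^{-1/2}1_{S_n}$. The Anderson model on the antitree with normalized edge weights is
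$$H=A+V,\qquad A=\sum_{n\ge0}\big(|\Phi_n\rangle\langle\Phi_{n+1}|+|\Phi_{n+1}\rangle\langle\Phi_n|\big),$$
on $\bigoplus_n\ell^2(S_n)$. The values $V(x)$ are i.i.d. with law $\nu$, which absorbs the coupling constant. Throughout, **$\nu$ has compact support $K$ and is not a point mass**. Set
$$t_n=\frac1{s_n},\qquad \Gamma_n=\sum_{l<n}t_l,\qquad \kappa=\limsup_n\frac{\log n}{\Gamma_n},\qquad \beta=\limsup_n\frac{\log s_n}{n},$$
$$G(z)=\int\frac{d\nu(v)}{z-v},\qquad h=\frac1G,\qquad g_n(z)=\frac1{s_n}\sum_{x\in S_n}\frac1{z-V(x)} .$$
Let $U=\{E\in\mathbb R\setminus K:|G(E)|>1/2\}$ and $U_0=U\setminus\operatorname{conv}K$. For $E\in U$ put
$$\gamma(E)=\frac{h^4\sigma^2}{2(4-h^2)}>0,\qquad \sigma^2=\operatorname{Var}_\nu\frac1{E-v}.$$

### Previously known results

The set $U_0$ is called $I_\lambda$ in [S1]. The main theorem there, Theorem 1.2, gives the following almost surely (a.s.).

* If $\sum t_n<\infty$, then $H$ is purely absolutely continuous (a.c.) on $U_0$.
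* If $s_n/n^{d-1}\to c_*\in(0,\infty)$ with $1\le d\le2$, then $H$ is singular on $U_0$.
* Suppose in addition that $\nu$ is a.c. For $1<d<2$, $H$ is pure point on $U_0$. For $d=2$, it is pure point on $U_0\cap\{2\gamma>c_*\}$ and singular continuous on the rest of $U_0$. The decay rates of the eigenfunctions are identified.

The first statement was extended to other graphs in [S2]. The paper [S1] also makes two conjectures.

**Conjecture 1.** For any $(s_n)$ and any compact interval, $H$ is a.s. pure point there at large disorder.

**Conjecture 2.** If $\sum t_n=\infty$, the spectrum is a.s. singular at any disorder.

To my knowledge, the singular part of the theorem has not been improved and both conjectures have remained open.

For decaying random potentials on the half-line, the analogous phase diagram [Si, DSS, KLS], reviewed in [BMT], uses a density or an average over boundary conditions. The Bernoulli localization theorems [CKM, GK] require variances bounded below, which fails here.

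### New results

Spectral type on a Borel set $B$ refers to $H$ restricted to $\operatorname{ran}1_B(H)$. Let $Z$ be the set of zeros in $U$ of the functions $g_n$. It never meets $U_0$. In Theorems 1(ii) and 2 it is a.s. discrete in $U$.

**Theorem 1.** Let $\nu$ and $(s_n)$ be arbitrary.

(i) If $\sum t_n=\infty$, then a.s. $H$ has no a.c. spectrum anywhere in $\mathbb R$.

(ii) If $\sum t_n<\infty$, then a.s. $U\subset\operatorname{spec}H$ and $H$ is purely a.c. on $U\setminus Z$.

Part (i) is Conjecture 2. Part (ii) is a routine extension of [S1], included to complete the picture.

**Theorem 2.** Let $\sum t_n=\infty$ and $s_n\ge(\log n)^2$ for large $n$. Assume **one** of the following.

(a) $\sum_{l<n}|t_{l+1}-t_l|=o(\Gamma_n)$. This holds if $s_{n+1}/s_n\to1$ or if $(s_n)$ is monotone.

(b) $\nu$ is absolutely continuous.

Then a.s. $U\subset\operatorname{spec}H$, and $H$ is pure point on $\{E\in U:2\gamma(E)>\kappa\}$ and purely singular continuous on $\{E\in U\setminus Z:2\gamma(E)\le\kappa\}$. Every eigenfunction $\Psi$ with eigenvalue $E\in U\setminus Z$ satisfies
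$$\lim_{n\to\infty}\Gamma_n^{-1}\log\|1_{S_n\cup S_{n+1}}\Psi\|=-\gamma(E).$$

Case (a) gives Sadel's conclusions for $1<d\le2$ with no regularity of $\nu$. Case (b) keeps his assumption on $\nu$ and drops uniform growth.

If $\nu$ has a density $\rho$, let $D=\{\rho>0\}$. For a.e. $E\in D$, the boundary value $h=h(E+i0)$ lies in the open upper half-plane. Define $L(E)>0$ by
$$4\cosh L(E)=|h-2|+|h+2|.$$

**Theorem 3.** Let $\nu$ be a.c. and $s_n\to\infty$. Then a.s. $H$ is singular on $D$, pure point on $D\cap\{2L>\beta\}$, and purely singular continuous on $D\cap\{2L<\beta\}$. Every eigenfunction with eigenvalue $E\in D$ satisfies
$$\|1_{S_n}\Psi\|^2=s_ne^{-2L(E)n+o(n)}.$$

For example, if $\nu$ is uniform on $[-\lambda,\lambda]$, then $\sinh L(0)=\lambda/\pi$ and $L\to0$ at $\pm\lambda$. Both phases then occur when $0<\beta<2L(0)$.

**Theorem 4.** Let $\nu$ be the law of $\lambda v$, where $v$ has a bounded, compactly supported density that is positive and Hölder continuous near $0$. Let $(s_n)$ be arbitrary and let $J$ be a nondegenerate compact interval. For each sufficiently large $\lambda$, a.s.:

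(i) if $\beta<\infty$, then $H$ is pure point on $J$;

(ii) if $\beta=\infty$, then $J\subset\operatorname{spec}H$ and $H$ is purely singular continuous on $J$.

Thus, for these distributions, Conjecture 1 holds exactly when the shells grow at most exponentially.

**Corollary 5 (all energies).** Let $s_n/n^{d-1}\to c_*\in(0,\infty)$ with $d>1$. Suppose that $K$ is countable, or that $\nu$ has a density positive a.e. on $K$. Then a.s.:

* for $d<2$, $H$ has pure point spectrum;
* for $d=2$, $H$ is purely singular continuous on $\{E\in U\setminus Z:2\gamma\le c_*\}$ and pure point elsewhere;
* for $d>2$, $H$ is purely a.c. on $U\setminus Z$ and pure point elsewhere.

**Corollary 6 (decaying Bernoulli potentials).** On the half-line ($s_n\equiv1$), take instead $V(n)=\lambda(n+1)^{-\alpha}v_n$. Here $\lambda>0$ and the $v_n$ are any bounded i.i.d. variables with mean $0$ and variance $1$. For $0<\alpha<1/2$, the spectrum is a.s. pure point. For $\alpha=1/2$, it is a.s. purely singular continuous on $\{0<E^2<4-\lambda^2\}$ and pure point elsewhere.

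We do not separate point from singular continuous spectrum on $\{2L=\beta\}$, or on $U$ when both (a) and (b) fail.

## 2. Preliminaries

Let $\mu$ be the spectral measure of $\Phi_0$ and put $a_n=1/g_n$. Each $a_n$ is rational, maps $\mathbb C_+$ into itself, and equals $z+O(1)$ at infinity. As in [S1], we use the recursion
$$w_{n+1}+w_{n-1}=a_nw_n,\qquad T_n=T(a_n),\quad T(a)=\begin{pmatrix}a&-1\\1&0\end{pmatrix}.\tag{2.1}$$
Let $u$ be the solution with $u_{-1}=0$ and $u_0=1$.

Let $H^{(n)}$ be the restriction of $H$ to the shells $\ge n$. For $z\in\mathbb C_+$ set
$$m_n=\langle\Phi_n,(z-H^{(n)})^{-1}\Phi_n\rangle,\qquad \psi_n=\langle\Phi_n,(z-H)^{-1}\Phi_0\rangle,\qquad\psi_{-1}=1.$$
Reading $(z-H)\Psi=\Phi_0$ on $S_n$ shows that $\psi$ solves (2.1). Reading it on the shells $\ge n$ gives $\psi_n=m_n\psi_{n-1}$. Hence
$$\psi_n=m_0\cdots m_n,\qquad m_n=\frac1{a_n-m_{n+1}}.\tag{2.2}$$

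Both $m_n$ and $g_n$ are Borel transforms of probability measures. Any such transform $m$ has finite, nonzero boundary values a.e., and satisfies Kolmogorov's weak-type bound
$$|\{E:|m(E+i0)|>y\}|\le C/y.\tag{2.3}$$
We write $m_n(E)$ and $\psi_n(E)$ for the boundary values. By Fubini, for a.e. $E$ they a.s. exist and satisfy (2.1) and (2.2).

Call $E\in\mathbb R$ *ordinary* if every $g_n(E)$ is finite and nonzero. The next lemma is essentially in [S1, §2].

**Lemma 7.** (i) $H$ is pure point on the orthogonal complement of the cyclic subspace of $\Phi_0$.

(ii) An ordinary $E$ is an eigenvalue if and only if $\sum a_n'(E)u_n(E)^2<\infty$. It is then a simple eigenvalue and an atom of $\mu$, and its eigenfunction has $\|1_{S_n}\Psi\|^2=\mathrm{const}\cdot a_n'u_n^2$. Here
$$a_n'=a_n^2W_n\ge1,\qquad W_n=\frac1{s_n}\sum_{x\in S_n}(E-V(x))^{-2}.$$

*Proof.* (i) Let $\Pi$ project onto the continuous subspace of that complement. It commutes with $H$, and $\Pi\Phi_0=0$. Suppose $\Pi\Phi_l=0$ for $l\le n$. Since $H$ maps $\ell^2(S_n)\ominus\Phi_n$ into $\ell^2(S_n)$, the space $\Pi\ell^2(S_n)$ is invariant. It is finite-dimensional, hence zero. Applying $\Pi$ to $\Phi_{n+1}=(H-V)\Phi_n-\Phi_{n-1}$, with $\Phi_{-1}=0$, continues the induction. So $\Pi=0$.

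(ii) With $w_n=\langle\Phi_n,\Psi\rangle$ and $w_{-1}=0$, the eigenvalue equation reads
$$(E-V)1_{S_n}\Psi=(w_{n-1}+w_{n+1})\Phi_n.\tag{2.4}$$
For ordinary $E$ its solutions are $1_{S_n}\Psi=w_0a_nu_n(E-V)^{-1}\Phi_n$. The bound $a_n^2W_n\ge1$ is Cauchy–Schwarz. ∎

The next lemma is the spectral averaging argument of Kotani [Ko] and Simon–Wolff [SW]. Put $\varphi_n=m_1\cdots m_n$, with $\varphi_0=1$.

**Lemma 8.** Let $\nu$ be a.c. Let $\mathcal P$ be a measurable property of $E$ and of the potential outside $S_0$. Suppose that for a.e. $E$ in a Borel set $B$, $\mathcal P$ holds a.s. Then a.s.:

(i) any given Lebesgue-null set has zero spectral projection, and every eigenvalue is an atom of $\mu$;

(ii) $\mu_{\rm sing}$-a.e. $E\in B$ is ordinary, has property $\mathcal P$, and satisfies $u_n=\varphi_n$ for all $n\ge0$;

(iii) if $\mathcal P$ implies $\varphi_n\to0$, then $\mu|_B$ is singular.

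*Proof.* The spectral measure of $\delta_x$, integrated over $V(x)\in\mathbb R$, is Lebesgue measure [SW]. So $1_N(H)\delta_x=0$ a.s. for any null set $N$ not depending on $V(x)$. This gives the first claim of (i), also for each $H^{(n)}$.

Suppose an eigenvector has $w_0=0$. The values of $V$ are a.s. distinct, so some $w_n$ is nonzero. For the first such $n$, (2.4) shows that $g_{n-1}(E)=0$ and that $E$ is an eigenvalue of $H^{(n)}$. This has probability zero, because the finitely many zeros of $g_{n-1}$ are independent of $H^{(n)}$. This proves (i).

Averaging over each $x\in S_0$ shows that, for $\mu$-a.e. $E\in B$, property $\mathcal P$ holds and all $m_n(E),g_n(E)$ with $n\ge1$ are finite and nonzero. For $\mu_{\rm sing}$-a.e. $E$ we have $|m_0(E+i\eta)|\to\infty$ as $\eta\downarrow0$. Then (2.2) gives $a_0(E)=m_1(E)$, so $E$ is ordinary and $u_1=\varphi_1$. Both sequences solve (2.1) for $n\ge1$, which proves (ii).

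Finally, $\operatorname{Im}(\psi_n\overline{\psi_{n-1}})$ is independent of $n$ at real energies and equals $\operatorname{Im}m_0$. In case (iii) it therefore vanishes a.e. on $B$. ∎

The following deterministic estimate replaces spectral averaging when $\nu$ is singular. It is a quantitative form of Carmona's formula ([Ca]; [S1, Theorem 2.3]). Put
$$f_N=\frac1{u_N+iu_{N-1}},\qquad \|F\|_{\rm Lip}=\|F\|_\infty+\operatorname{Lip}F.$$

**Lemma 9.** Let $I$ be a compact interval containing no pole of any $a_n$. Let $F:\mathbb R\to\mathbb R$ be Lipschitz and vanish off $I$. Then
$$\left|\int F\,d\mu-\frac1\pi\int_IF|f_N|^2dE\right|\le C\|F\|_{\rm Lip}\left(\int_I|f_N|\,dE\right)^{1/16},$$
where $C$ depends only on $|I|$. Also, the left side always tends to $0$ as $N\to\infty$.

*Proof.* Let $\tilde u$ solve (2.1) with $\tilde u_{-1}=-1$ and $\tilde u_0=0$. Then $\psi=m_0u-\tilde u$ and $\tilde u_Nu_{N-1}-\tilde u_{N-1}u_N=1$. Replacing $m_N$ by $w$ in the continued fraction (2.2) for $m_0$ gives
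$$M(w)=\frac{\tilde u_N-w\tilde u_{N-1}}{u_N-wu_{N-1}},\qquad M(w)-M(w')=\frac{w-w'}{(u_N-wu_{N-1})(u_N-w'u_{N-1})}.$$

As a function of $z$, $M(-i)$ maps $\mathbb C_+$ to $\mathbb C_-$ and behaves like $1/z$ at infinity. So it is the Borel transform of a probability measure $\mu_N$. On the real axis, $M(-i)-M(i)=-2i|f_N|^2$. Hence the a.c. part of $\mu_N$ has density $|f_N|^2/\pi$. There is no singular part on $I$, where $M(-i)$ is continuous.

Since $\psi_{N-1}=1/(u_N-m_Nu_{N-1})$, we also have
$$m_0-M(-i)=(\psi_N+i\psi_{N-1})f_N.\tag{2.5}$$

The rational function $f_N$ has no pole in $\mathbb C_+$, because $u_N/u_{N-1}\in\mathbb C_+$ there. As $\int_{\mathbb R}|f_N|^2\le\pi$, it has no real pole and vanishes at infinity. Let $z=E+i\eta$, and let $\omega_z$ be harmonic measure, whose density is the Poisson kernel $P_\eta(\cdot-E)$. By Cauchy–Schwarz,
$$|f_N(z)|\le\int|f_N|\,d\omega_z\le\eta^{-1/2}.$$
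Since $\psi(z)\in\ell^2$, (2.5) gives $\mu_N\to\mu$ weakly. This is the last assertion.

Now let $E\in I$ and $\eta\le\min(1,|I|)$, so that $q=\omega_z(I)\ge1/4$. Put $X(E)=\int_I|f_N|\,d\omega_z\le\eta^{-1/2}$. Use $\log|f_N(z)|\le\int\log|f_N|\,d\omega_z$ and apply Jensen's inequality separately on $I$ and on its complement:
$$|f_N(z)|\le\Big(\frac Xq\Big)^q\Big(\frac{\eta^{-1/2}}{1-q}\Big)^{1-q}\le2X^{1/4}\eta^{-1/2}.$$
With $\varepsilon=\int_I|f_N|$ we have $\int_IX\le\varepsilon$. Therefore $\int_I|f_N(E+i\eta)|\,dE\le C\varepsilon^{1/4}\eta^{-1/2}$.

We also have $\|F-F*P_\eta\|_\infty\le C\eta^{1/2}\|F\|_{\rm Lip}$ and
$$\int F*P_\eta\,d(\mu-\mu_N)=-\frac1\pi\int_I F(E)\operatorname{Im}[m_0-M(-i)](E+i\eta)\,dE.$$
By (2.5) and $|\psi_n|\le1/\eta$, it follows that
$$\Big|\int F\,d(\mu-\mu_N)\Big|\le C\|F\|_{\rm Lip}\big(\eta^{1/2}+\eta^{-3/2}\varepsilon^{1/4}\big).$$
Take $\eta=c\varepsilon^{1/8}$. This is admissible for small $c$, since $\varepsilon\le(\pi|I|)^{1/2}$. ∎

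## 3. Proof of Theorem 1(i)

We use the unitary action of Möbius maps on square roots of densities, an idea going back to Furstenberg [F]; see also [SVW]. Norms in this section are in $L^2(\mathbb R)$.

For nonreal $z$ define the unit vector
$$e_z(y)=\Big(\frac{|\operatorname{Im}z|}{\pi|y-z|^2}\Big)^{1/2},$$
and put $e_z=0$ for real $z$. The unitaries $\tau_af(y)=f(y+a)$ and $\mathcal Jf(y)=|y|^{-1}f(-1/y)$ satisfy $\tau_ae_z=e_{z-a}$ and $\mathcal Je_z=e_{-1/z}$.

For a.e. $E$ let $F_n=\mathbb E\,e_{m_n(E)}$. By (2.2) and independence, $F_n=\mathcal J\,\mathbb E[\tau_{a_n}F_{n+1}]$. Let a tilde denote an independent copy. Then
$$\|F_{n+1}\|^2-\|F_n\|^2=\tfrac12\,\mathbb E\|\tau_{a_n-\tilde a_n}F_{n+1}-F_{n+1}\|^2.\tag{3.1}$$
In particular $\|F_n\|$ is nondecreasing, and the increments (3.1) sum to at most $1$.

Suppose $H$ has a.c. spectrum with positive probability. By Lemma 7(i), $\mathbb P(\operatorname{Im}m_0(E)\ne0)>0$ on a set of positive measure. Since $e_z\ge0$, there are $\delta>0$ and a bounded set $B$ with $|B|>0$ such that $\|F_0\|\ge4\delta$ on $B$. We may assume that $B$ contains no atom of $\nu$.

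**Step 1: one shell fluctuates.** There are $c_0,p_0>0$ such that
$$\mathbb P\big(|g_n-\tilde g_n|\ge c_0t_n^{1/2}\big)\ge p_0\qquad(n\ge0,\ E\in B).\tag{3.2}$$
To see this, write $g_n-\tilde g_n=t_n\sum_xY_x$. The $Y_x$ are independent and symmetric, and $|Y_x|\ge c|V(x)-\tilde V(x)|$. The variable $t_n\sum_x(V(x)-\tilde V(x))^2$ is uniformly bounded and has a fixed positive mean. Hence $\sum Y_x^2\ge cs_n$ with probability bounded below.

Given the $|Y_x|$, the signs are independent and uniform. The Paley–Zygmund inequality then gives $(\sum Y_x)^2\ge\frac12\sum Y_x^2$ with conditional probability at least $1/12$. This proves (3.2).

**Step 2: tightness at most energies.** Put $\epsilon=\min(\delta,p_0/4)$ and
$$B_n=\{E\in B:\mathbb P(|m_{n+1}|>M)+\mathbb P(|g_n|>M)\le\epsilon\}.$$
By (2.3), we can fix $M$ so that $|B_n|\ge|B|/2$ for all $n$.

Choose a bounded interval $I$ with $\|1_{I^c}e_z\|\le\delta$ for all $|z|\le M$. For $E\in B_n$ we get $\|1_{I^c}F_{n+1}\|\le2\delta$, and hence $\|1_IF_{n+1}\|\ge2\delta$.

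**Step 3: translations move $F_{n+1}$.** Let $E\in B_n$ and $b\neq0$. Put $q=\lceil|I|/|b|\rceil$ and $r=\lceil\delta^{-2}\rceil$. The intervals $I+jqb$, $1\le j\le r$, have disjoint interiors. So $F_{n+1}$ has norm at most $\delta$ on one of them. For that $j$,
$$\delta\le\|\tau_{jqb}F_{n+1}-F_{n+1}\|\le rq\,\|\tau_bF_{n+1}-F_{n+1}\|.$$
Thus $\|\tau_bF_{n+1}-F_{n+1}\|\ge c\min(1,|b|)$.

For $E\in B_n$, (3.2) gives $|a_n-\tilde a_n|\ge c_0M^{-2}t_n^{1/2}$ with probability at least $p_0/2$. So (3.1) is at least $c\,t_n1_{B_n}(E)$, with $c$ independent of $n$ and $E$. Summing over $n$ and integrating over $B$ gives $\frac c2\sum t_n\le1$, a contradiction. ∎

## 4. Energies outside the support

### 4.1 Reduction

Under the hypotheses of Theorem 1(ii) or Theorem 2, $\sum e^{-cs_n}<\infty$ for every $c>0$. On $U$ write $h=2\cos k$ with $k\in(0,\pi)$. Since $h\ne0$, we have $k\neq\pi/2$.

For fixed $E\in U$, Hoeffding's inequality gives $a_n(E)\to h(E)$ a.s. The vectors
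$$\Psi_N=\sum_{N\le n<2N}e^{ikn}a_n(E-V)^{-1}\Phi_n$$
then satisfy $\|\Psi_N\|^2\ge N$ and $\|(H-E)\Psi_N\|^2=o(N)$. Using a countable dense set of energies, $U\subset\operatorname{spec}H$ a.s.

Fix a compact interval $I\subset U$. Let $\mathcal G_n$ be the event that $|g_n-G|\le1/4$ at both endpoints of $I$. Then $\mathbb P(\mathcal G_n^c)\le4e^{-cs_n}$. On $\mathcal G_n$, monotonicity of $g_n$ gives $|g_n|\ge1/4$ throughout $I$. Hence $Z\cap I$ is a.s. finite.

Choose $n_0$ large, freeze the potential on the shells $n<n_0$, and condition each shell $n\ge n_0$ on $\mathcal G_n$. The shells remain independent. Replace $I$ by a compact subinterval free of zeros of $g_0,\dots,g_{n_0-1}$.

Since $\mathbb P(\bigcap_{n\ge n_0}\mathcal G_n)\to1$, it suffices by Fubini to prove almost sure statements in the interior of such an $I$, under such a law. We work in this setting. Constants may depend on these choices.

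Put $x_n=(a_n-h)/\sin k$. Uniformly on $I$,
$$\begin{gathered}|x_n|\le C,\qquad 1\le a_n'\le C,\qquad \mathbb E|x_n|^3=O(t_n^{3/2}),\\ \mathbb Ex_n=b\,t_n+O(t_n^{3/2}),\qquad \mathbb Ex_n^2=8\gamma t_n+O(t_n^{3/2}),\end{gathered}\tag{4.1}$$
where $b=h^3\sigma^2/\sin k$. Indeed, with $Y=g_n-G$ we have $a_n-h=-h^2Y+h^3Y^2+O(|Y|^3)$. Before conditioning, $\mathbb EY=0$, $\mathbb EY^2=\sigma^2t_n$ and $\mathbb EY^4=O(t_n^2)$. Conditioning changes these moments by $O(e^{-cs_n})$.

### 4.2 Moments of solutions

We use modified Prüfer variables, as in [KLS]. For a nonzero real solution $w$ of (2.1), write $e^{ik}w_n-w_{n-1}=R_ne^{i\theta_n}$. Then $R_n\asymp\|(w_n,w_{n-1})\|$ and
$$R_{n+1}e^{i\theta_{n+1}}=R_ne^{i(\theta_n+k)}\big(1+x_ne^{-i\theta_n}\sin\theta_n\big).$$
The last factor is bounded and bounded away from zero. So for fixed real $p$,
$$\Big(\frac{R_{n+1}}{R_n}\Big)^p=1+\frac p2x_n\sin2\theta_n+x_n^2\Big(\frac p2\sin^2\theta_n+\frac{p(p-2)}8\sin^22\theta_n\Big)+O(|x_n|^3).$$
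Take deterministic initial data, and let $\mathbb E_n$ denote expectation conditioned on the shells $<n$. By (4.1),
$$\mathbb E_n(R_{n+1}/R_n)^p=1+t_n\big(\Lambda(p)+q(\theta_n)\big)+O(t_n^{3/2}),\qquad \Lambda(p)=\tfrac12p(p+2)\gamma.\tag{4.2}$$
Here $q(\theta)=\operatorname{Re}\sum_{r\in\{2,4\}}q_re^{ir\theta}$ has bounded deterministic coefficients.

**Proof of Theorem 1(ii).** Take $w=u$ and $p=-4$. If $\sum t_n<\infty$, then (4.2) gives $\sup_N\mathbb E\int_I|f_N|^4<\infty$. By Fatou's lemma, a.s. a subsequence of $|f_N|^2$ is bounded in $L^2(I)$. By the last assertion of Lemma 9, $\mu$ has an $L^2$ density in the interior of $I$. Lemma 7 finishes the proof. ∎

For the rest of this section $\sum t_n=\infty$. Put $n_j=\min\{n:\Gamma_n\ge j\}$, so that $j\le\Gamma_{n_j}\le j+1$.

We remove the oscillating term $q$ with a corrector. For bounded deterministic sequences $c_n^{(2)},c_n^{(4)}$, put
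$$\delta_n=t_n^{3/2}+\sum_{r\in\{2,4\}}\Big(|c_n^{(r)}-e^{irk}c_{n+1}^{(r)}-t_n|+t_n|c_n^{(r)}|+t_n|c_{n+1}^{(r)}|\Big).$$

**Lemma 10.** There is an adapted process $Y_n\asymp R_n^p$ with $\mathbb E_nY_{n+1}\le e^{\Lambda(p)t_n+C\delta_n}Y_n$.

*Proof.* Let $\phi_n(\theta)=\operatorname{Re}\sum_rq_rc_n^{(r)}e^{ir\theta}$ and $Y_n=R_n^pe^{\phi_n(\theta_n)}$. By the definition of $\delta_n$,
$$\phi_{n+1}(\theta_n+k)-\phi_n(\theta_n)=-t_nq(\theta_n)+O(\delta_n).$$
Put $c=\sum_r|c^{(r)}_{n+1}|$. Taylor expansion in $x_n$ gives
$$e^{\phi_{n+1}(\theta_{n+1})-\phi_{n+1}(\theta_n+k)}=1+\alpha x_n+O(cx_n^2),$$
where $\alpha=O(c)$ is determined by the shells $<n$. Multiply by $(R_{n+1}/R_n)^p$ and apply $\mathbb E_n$. By (4.1) and (4.2), the result is $1+t_n(\Lambda(p)+q(\theta_n))+O(\delta_n)$. Now use $1+y\le e^y$. ∎

We shall use Ville's inequality: a nonnegative supermartingale starting at $1$ ever exceeds $y$ with probability at most $1/y$. Our goal, except in case (a) with $\kappa=\infty$, is to show that a.s.
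$$\lim_{n\to\infty}\Gamma_n^{-1}\log\|(u_n,u_{n-1})\|=-\gamma(E)\qquad\text{for }\mu\text{-a.e. }E\in U\setminus Z.\tag{4.3}$$

### 4.3 Case (a): arbitrary distributions

Take $c_n^{(r)}=t_n/(1-e^{irk})$. The denominators are bounded away from zero on $I$. So $\delta_n\le C(t_n^{3/2}+|t_{n+1}-t_n|)$ and $\sum_{l<n}\delta_l=o(\Gamma_n)$. Uniformly in $E\in I$ and $n\le N$, Lemma 10 gives
$$\mathbb E_n(R_N/R_n)^p\le e^{\Lambda(p)(\Gamma_N-\Gamma_n)+o(\Gamma_N)},\tag{4.4}$$
$$\mathbb E_n\max_{n\le l\le N}(R_l/R_n)^p\le e^{C_p(\Gamma_N-\Gamma_n)+o(\Gamma_N)}.\tag{4.5}$$
For (4.5), apply Ville's inequality with exponent $2p$ and integrate the tail bound.

**Dependence on the energy.** Let $\mathcal T_l=T_{l-1}\cdots T_0$, $Q_n(E)=\max_{l\le n}\|\mathcal T_l\|$ and $\bar Q_n=\sup_IQ_n$. We have
$$\mathcal T_l'=\sum_{i<l}\mathcal T_l\mathcal T_{i+1}^{-1}T_i'\mathcal T_i,\qquad\|\mathcal T_l^{-1}\|=\|\mathcal T_l\|.$$
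Hence $\|\mathcal T_l'\|\le CnQ_n^3$ for $l\le n$. For $p\ge1$, the fundamental theorem of calculus gives $\bar Q_n^p\le C_pn\int_IQ_n^{p+2}$. Applying (4.5) to two independent solutions, we obtain
$$\mathbb E\bar Q_n^p\le C_p\,n\,e^{C_p\Gamma_n}.\tag{4.6}$$
In the rest of this subsection, $R_n$ is the amplitude of $u$.

**The case $\kappa=\infty$.** Along a subsequence, $\Gamma_n=o(\log n)$. By (4.6) and Fatou's lemma, $\liminf\bar Q_n^4/n^2=0$ a.s. On the other hand, $\sum_{l\le n}R_l^2\ge cn\bar Q_n^{-2}$ for every $E\in I$. So a.s. $I$ contains no eigenvalue. With Theorem 1(i), this proves Theorem 2 in this case.

**The case $\kappa<\infty$.** Let $\underline\gamma$ and $\bar\gamma$ be the minimum and maximum of $\gamma$ on $I$. Fix $0<|p|\le1$ and define the random test function
$$F_j(E)=\operatorname{dist}(E,\mathbb R\setminus I)\;e^{p\gamma(E)j}\max_{n_j\le l\le n_{j+1}}R_l(E)^p .$$
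Let $n=n_{j+1}$. The bounds above give $\|F_j\|_{\rm Lip}\le Ce^{Cj}n\bar Q_n^5$. Since $\kappa<\infty$, we have $n\le e^{Cj}$. So by (4.6),
$$(\mathbb E\|F_j\|_{\rm Lip}^2)^{1/2}\le e^{C_1j}.$$

Apply Lemma 9 at the later index $N=n_{Mj}$, where $M\ge2$ is a fixed integer with $M\underline\gamma/32>C_1$. Since $\Lambda(-1)=-\gamma/2$, Hölder's inequality and (4.4) bound the expected error by
$$Ce^{C_1j}\Big(\mathbb E\int_IR_N^{-1}\Big)^{1/16}\le e^{C_1j-M\underline\gamma j/32+o(j)}\longrightarrow0.$$

For the main term, the key fact is that $\Lambda(-2)=0$, so going from $n_{j+1}$ to $N$ costs only $e^{o(j)}$. Let $\Delta_j$ be the maximum of $(R_l/R_{n_j})^{\pm1}$ over $n_j\le l\le n_{j+1}$. Using (4.4), then (4.5), then (4.4) again,
$$\begin{aligned}\mathbb E[F_jR_N^{-2}]&\le e^{o(j)}\,\mathbb E[F_jR_{n_{j+1}}^{-2}]\le e^{p\gamma j+o(j)}\,\mathbb E[R_{n_j}^{p-2}\Delta_j^3]\\&\le e^{(p\gamma+\Lambda(p-2))j+o(j)}=e^{p^2\gamma j/2+o(j)}.\end{aligned}$$
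Consequently $\mathbb E\int F_j\,d\mu\le e^{p^2\bar\gamma j/2+o(j)}$.

It follows that a.s. $\sum_je^{-p^2\bar\gamma j}F_j(E)<\infty$ for $\mu$-a.e. $E$. For such $E$ in the interior of $I$,
$$\limsup_{l\to\infty}\ p\Big(\frac{\log R_l}{\Gamma_l}+\gamma(E)\Big)\le p^2\bar\gamma .$$
Taking $p=\pm1/m$ and letting $m\to\infty$ proves (4.3).

### 4.4 Case (b): irregular growth

Take $c_n^{(r)}=c_n(rk)$, where
$$c_n(\vartheta)=\sum_{l\ge n}t_l\,e^{i\vartheta(l-n)}e^{-(\Gamma_l-\Gamma_n)}.$$
Comparison with an integral gives $\sum_{l\ge n}t_le^{-(\Gamma_l-\Gamma_n)}\le e$, so these sequences are bounded. Since $c_n=t_n+e^{i\vartheta-t_n}c_{n+1}$,
$$\delta_n\le Ct_n\big(t_n^{1/2}+|c_{n+1}(2k)|+|c_{n+1}(4k)|\big).$$

By Parseval's identity in $L^2(0,2\pi)$,
$$\|c_n\|_2\le C\sup_{l\ge n}t_l^{1/2}\le C/\log(n+2).$$
Put $\Sigma_n=\sum_{l<n}t_l|c_{l+1}|$. As $\Gamma_l\le l$,
$$\|\Sigma_n\|_2\le C\int_0^{\Gamma_n}\frac{dy}{\log(2+y)}\le \frac{C\Gamma_n}{\log(2+\Gamma_n)}.$$
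So $\|\Sigma_n/\Gamma_n\|_2^2$ is summable along $n=n_{2^j}$. By monotonicity of $\Sigma_n$, we get $\Sigma_n=o(\Gamma_n)$ for a.e. $\vartheta$. Since $h'\ge1$, it follows that $\sum_{l<n}\delta_l=o(\Gamma_n)$ for a.e. $E\in I$.

Fix such an $E$. By Theorem 1(i), we may also assume that all $m_n(E)$ are a.s. real.

Run (2.1) backwards from $(\psi_{n-1},\psi_n)=\psi_{n-1}(1,m_n)$, where $n=n_{j+1}$. The direction of this vector is independent of the shells $<n$. Lemma 10 therefore applies in reversed order to the amplitudes $\tilde R_l=|e^{ik}\psi_{l-1}-\psi_l|$, normalized by $\tilde R_n$. We use the correctors $-e^{-irk}\overline{c_l^{(r)}}$, which give the same errors $\delta_l$.

Fix $0<|p|\le1$. By Ville's inequality, with probability at least $1-e^{-p^2j+o(j)}$,
$$p\log(\tilde R_l/\tilde R_n)\le\Lambda(p)(\Gamma_n-\Gamma_l)+p^2j\qquad\text{for all }l\le n.$$
Use both signs of $p$, apply Borel–Cantelli, and subtract the resulting estimate at $l=0$. We find that a.s., for large $j$,
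$$|\log(\tilde R_l/\tilde R_0)+\gamma\Gamma_l|\le C|p|j\qquad(n_j\le l\le n_{j+1}).$$

As $p$ is arbitrary, $\Gamma_l^{-1}\log\|(\varphi_l,\varphi_{l-1})\|\to-\gamma(E)$ a.s. By §4.1, this holds under the original law for a.e. $E\in U$. Lemma 8 now gives (4.3).

### 4.5 End of the proof of Theorem 2

The series $\sum e^{-y\Gamma_n}$ converges for $y>\kappa$, by comparison with a power of $n$. It diverges for $0<y<\kappa$, since its partial sums are at least $ne^{-y\Gamma_n}$.

By (4.3) and Lemma 7(ii), $\mu$-a.e. $E\in U\setminus Z$ with $2\gamma>\kappa$ is an eigenvalue. So $\mu$ is pure point there. Every eigenvalue in $U\setminus Z$ is an atom of $\mu$, and hence satisfies (4.3). This gives the stated decay and excludes eigenvalues with $2\gamma<\kappa$.

It remains to treat $\{2\gamma=\kappa\}$. The function $\gamma=h^2(h'-1)/(2(4-h^2))$ is meromorphic on the connected set $\mathbb C\setminus K$. It is positive on $U$ and vanishes at infinity, so it is not constant. Thus $\{2\gamma=\kappa\}$ is a deterministic countable set.

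A fixed energy is a.s. not an eigenvalue in $U\setminus Z$. In case (b) this is Lemma 8(i). In case (a), an eigenvalue requires $R_n\to0$, whereas $\mathbb ER_n^{-1}\to0$ by (4.4).

Theorem 1(i) and Lemma 7(i) complete the proof. ∎

## 5. Energies inside the support

Let $\nu$ have density $\rho$. For large shells the model approaches Lloyd's exactly solvable model [Ll]. Cauchy limits of Borel transforms are a known phenomenon [AW]; we prove the version we need.

**Lemma 11.** For a.e. $E\in D$ the following hold, for arbitrary $(s_n)$.

(i) $\sup_n\mathbb P(|a_n|>y)\le Cy^{-1/6}$.

(ii) If $s_n\to\infty$, then $a_n$ converges in law to the Cauchy distribution $\omega_h$, where $h=h(E+i0)$.

(iii) A.s., $a_n'=s_ne^{o(n)}$ and $|\psi_n|=e^{o(n)}\|(\psi_n,\psi_{n+1})\|$.

*Proof.* Let $E$ be a Lebesgue point of $\rho$ at which $G(E+i0)$ is finite, with imaginary part $-\pi\rho(E)<0$. Put $X=1/(E-V(x))$ and $\hat X(\tau)=\mathbb Ee^{-i\tau X}$.

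The function $\zeta(y)=e^{-i/y}-y/(y+i)$ is bounded and analytic in $\mathbb C_+$, and is $O(|y|^{-2})$ at infinity. Hence $\int_{\mathbb R}\zeta=0$. For $\tau>0$,
$$\hat X(\tau)=1-i\tau G(E+i\tau)+\tau\int\zeta(y)\rho(E-\tau y)\,dy.\tag{5.1}$$
At a Lebesgue point the integral tends to $0$. So $\hat X(\tau)=1-i\tau G(E+i0)+o(\tau)$.

Let $g_{(s)}$ be the mean of $s$ independent copies of $X$. Then $\mathbb Ee^{-itg_{(s)}}\to e^{-itG(E+i0)}$ for $t>0$. The limit law is the harmonic measure of $\mathbb C_-$ seen from $G(E+i0)$. Inversion gives (ii).

We also obtain $|\hat X(\tau)|\le e^{-c|\tau|}$ for small $|\tau|$. Esseen's inequality states that $\mathbb P(|Y|\le\epsilon)\le C\epsilon\int_{|t|\le1/\epsilon}|\mathbb Ee^{itY}|\,dt$. It gives
$$\mathbb P(|g_{(s)}|<1/y)\le C(1/y+1/s).$$

For small $s$ we average over the energy. By the Schur complement formula, $z-\langle\Phi_n,V\Phi_n\rangle-a_n(z)$ is the Borel transform of a positive measure of mass at most $\|V\|^2$. So (2.3) gives $\int_K|g_{(s)}|^{-1/2}dE\le C$, uniformly in $s$ and in the potential. Hence $\sum_ss^{-2}\mathbb E|g_{(s)}|^{-1/2}<\infty$ for a.e. $E\in D$, and for such $E$,
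$$\mathbb P(|g_{(s)}|<1/y)\le Cs^2y^{-1/2}.$$
Use the first bound when $s\ge y^{1/6}$ and the second otherwise. This proves (i).

By (2.3), Borel–Cantelli in $E$, and Fubini, for a.e. $E$ we a.s. have $|g_n|+|m_n|\le n^2$ for large $n$. This gives the claim about $\psi_n$. Together with (i), it also gives $|a_n|=e^{o(n)}$.

It remains to show $W_n=s_ne^{o(n)}$. For $r\le\operatorname{diam}K$ we have $cr\le\nu([E-r,E+r])\le Cr$. So, except with probability $e^{-cn}$, some $x\in S_n$ has $|E-V(x)|\le n/s_n$. In that case $W_n\ge s_n/n^2$.

In the other direction, $\int_{|E-v|\ge r}(E-v)^{-2}d\nu\le C/r$. Taking $r=1/(s_nn^2)$ gives
$$\mathbb P(W_n>s_nn^4)\le Cs_nr+\frac C{rs_nn^4}\le\frac {C'}{n^2}.$$
Borel–Cantelli proves (iii). ∎

### Proof of Theorem 3

Fix $E$ as in Lemma 11.

**The Cauchy model.** For $\operatorname{Im}a\ge0$, the matrix $T(a)$ preserves the cone $\{w\in\mathbb C^2:\operatorname{Im}(w_1\bar w_2)\ge0\}$. On this cone,
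$$\|w\|\le|w_1+iw_2|\le\sqrt2\|w\|,$$
with equality on the left for real $w$.

Let $w$ be a real unit vector. The function $(1,i)T(b_1)\cdots T(b_\ell)w$ is affine in each $b_j$ and has no zero when all $\operatorname{Im}b_j\ge0$. If the $b_j$ are i.i.d. with law $\omega_h$, the Poisson formula in each variable gives
$$\mathbb E\log\|T(b_1)\cdots T(b_\ell)w\|=\log|(1,i)T(h)^\ell w|=\ell L+O(1).\tag{5.2}$$
The last step is uniform in $\ell$ and $w$. Indeed, $T(h)$ has eigenvalues $\xi^{\pm1}$ with $|\xi|=e^L$, and its contracting eigenvector $(\xi^{-1},1)$ is not a multiple of a real vector.

**The actual products.** We have $|\log\|T_nw\||\le\log(1+|a_n|)$. By Lemma 11(i), each moment of the right side is bounded uniformly in $n$. So by Lemma 11(ii), for fixed $\ell$, the quantity $\mathbb E\log\|T_l\cdots T_{l+\ell-1}w\|$ converges to (5.2) as $l\to\infty$. The convergence is uniform in $w$ by compactness.

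Split $T_0\cdots T_{n-1}$ into blocks of length $\ell$ and apply them to $w$ from right to left. The increments of the logarithm of the norm have bounded fourth moments. With boundedly many exceptions, their conditional means are $\ell L+O(1)$. By Burkholder's inequality, the martingale part has fourth moment $O(n^2)$. Choosing $\ell$ large, we get for every $\epsilon>0$
$$\sup_w\mathbb P\big(\big|\log\|T_0\cdots T_{n-1}w\|-nL\big|>\epsilon n\big)=O(n^{-2}).$$
This extends to complex unit vectors by separating real and imaginary parts.

**Conclusion.** We have
$$(1,\psi_0)^\top=T_0\cdots T_{n-1}(\psi_{n-1},\psi_n)^\top.$$
The last vector is a multiple of $(1,m_n)^\top$, which is independent of the product. By Borel–Cantelli, $\|(\psi_{n-1},\psi_n)\|=e^{-Ln+o(n)}$ a.s. Lemma 11(iii) then gives
$$\varphi_n\to0,\qquad a_n'|\varphi_n|^2=s_ne^{-2Ln+o(n)}.$$
This property does not involve $S_0$. By Lemma 8, $\mu|_D$ is singular, and $\mu$-a.e. $E\in D$ is ordinary with $a_n'u_n^2=s_ne^{-2Ln+o(n)}$. This includes every eigenvalue in $D$. The series $\sum a_n'u_n^2$ converges if $2L>\beta$ and diverges if $2L<\beta$. Lemma 7 finishes the proof. ∎

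### Proof of Theorem 4

For large $\lambda$ we have $J\subset D$.

**(ii)** The shell sizes are unbounded. So for $E\in K$ and $\epsilon>0$, a.s. some shell contains two sites $x,y$ with potentials within $\epsilon$ of $E$. Since $A(\delta_x-\delta_y)=0$, we get $K\subset\operatorname{spec}H$ a.s., as in [S1].

The spectrum in $J$ is singular. This follows from Theorem 3 if $s_n\to\infty$, and from Theorem 1(i) otherwise.

For a.e. $E\in J$, Lemma 11(i) and the strong law give $\sum_{l<n}\log(1+|a_l|)=O(n)$ a.s. Hence $\|(\psi_{n-1},\psi_n)\|\ge e^{-O(n)}$. By Lemma 11(iii) and $\beta=\infty$, we get $\sum a_n'|\varphi_n|^2=\infty$. Lemmas 8 and 7(ii) exclude eigenvalues in $J$.

**(i)** We use fractional moments, following [AM]. Put $X=1/(E/\lambda-v)$, and let $g$ be the mean of $s$ independent copies of $X$. When $s=s_n$, the variable $a_n$ has the law of $\lambda/g$. The constants below are uniform in $s$, in $E\in J$, and in large $\lambda$.

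The density of $X$ is bounded, and is at least $cy^{-2}$ for $|y|\ge C$. Therefore $\|\hat X\|_2\le C$ and
$$1-|\hat X(\tau)|=\min_\alpha\mathbb E\big(1-\cos(\tau X-\alpha)\big)\ge c\min(1,|\tau|).$$
For $s\ge2$ this gives
$$\int|\hat X(t/s)|^s\,dt\le C+Cse^{-c(s-2)}\le C'.$$
So $g$ has a uniformly bounded density for all $s\ge1$.

By Hölder continuity, the Borel transform of the law of $v$ is bounded near $0$. So (5.1) gives $|1-\hat X(\tau)|\le C|\tau|$, and hence $|1-\mathbb Ee^{itg}|\le C|t|$. The truncation inequality for characteristic functions yields $\mathbb P(|g|>y)\le C/y$.

For $w\in\mathbb C$, the set $\{g:|g|\le y,\ |1/g-w|<\epsilon\}$ has diameter at most $2\epsilon y^2$. Taking $y=\epsilon^{-1/3}$ gives $\mathbb P(|1/g-w|<\epsilon)\le C\epsilon^{1/3}$. Thus
$$\sup_{n,w}\ \mathbb E|a_n-w|^{-1/4}\le C\lambda^{-1/4}.$$

In (2.2), integrate successively over the shells $0,1,\dots,n$. For a.e. $E\in J$ this gives $\mathbb E|\psi_n|^{1/4}\le(C\lambda^{-1/4})^{n+1}$. So a.s. $|\psi_n|\le(C_2/\lambda)^{n+1}$ for large $n$.

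If $\lambda>C_2e^{\beta/2}$, Lemma 11(iii) gives $\sum a_n'|\varphi_n|^2<\infty$. Lemmas 8 and 7 show that $H$ is pure point on $J$. ∎

## 6. Proofs of the corollaries

**Corollary 5.** On $U$, apply Theorem 1(ii) or Theorem 2(a). Here $\kappa=0$ for $d<2$ and $\kappa=c_*$ for $d=2$.

On $K$ there is no continuous spectrum. This is trivial if $K$ is countable. Otherwise it follows from Theorem 3 with $\beta=0$ and from Lemma 8(i).

The set $\{E\notin K:|G|=1/2\}$ is countable, since $G$ is strictly monotone on each gap of $K$.

Finally, let $I$ be a compact interval in $\{E\notin K:|G|<1/2\}$. By Hoeffding's inequality and monotonicity, a.s. $\sup_I|g_n|\le q<1/2$ for all $n\ge n_0$. On the shells $\ge n_0$, the compression of $(E-V)^{-1}$ to the span of the $\Phi_n$ is $\operatorname{diag}(g_n)$. The adjacency operator is supported on that span and has norm $2$. So a Neumann series inverts $E-H^{(n_0)}$, and $I$ contains no essential spectrum of $H$. ∎

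**Corollary 6.** Here $a_n=E-V(n)$. On compact intervals in $(-2,2)\setminus\{0\}$, the estimates (4.1) hold with
$$h=E,\qquad b=0,\qquad t_n=(n+1)^{-2\alpha},\qquad\gamma=\frac{\lambda^2}{2(4-E^2)}.$$
This sequence $(t_n)$ satisfies (a), with $\kappa=0$ for $\alpha<1/2$ and $\kappa=1$ for $\alpha=1/2$.

The proof of (4.3) in §4.3 used only (4.1), (a), independence and Lemma 9, so it applies. As in §4.5, $\mu$ is pure point where $2\gamma>\kappa$ and has no atoms where $2\gamma<\kappa$.

The measure is singular on these intervals. Indeed, it is carried by $\{R_n\to0\}$, which is a.s. Lebesgue-null by (4.4) and Fatou's lemma. Outside $[-2,2]$ the spectrum is discrete, since $V(n)\to0$. ∎
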